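\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{AI}{AI usage disclosure}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Sph}{\mathbf S^2}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of Topping's diameter conjecture]{A short proof of Topping's diameter conjecture in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A05 (primary), 53A07, 53A10, 53C65 (secondary)}
\keywords{Mean curvature, diameter, mean width, height functions, minimal surfaces}

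\begin{document}

\begin{abstract}
We give a short proof of Miura's sharp mean-width and diameter estimates for compact connected surfaces immersed in $\R^3$, with or without boundary. The proof counts components of superlevel sets of height functions on the surface itself. It needs no mean-convex hull, no doubling, and no smoothing of self-intersections. Since it applies unchanged in $\R^n$, it also settles the sharp length--diameter conjecture for minimal surfaces in every codimension.
\end{abstract}

\maketitle

\section{Introduction}

Topping's diameter conjecture \cite{Topping1998} asserts that
\[
	\diam(f(\Sigma))<\frac1\pi\int_\Sigma|\mathbf H_f|\,d\mu_f
\]
whenever $f$ immerses a closed connected surface $\Sigma$ in $\R^3$.
The diameter is measured in the ambient space, $\mu_f$ is the area measure of the induced metric, and $\mathbf H_f\coloneqq\frac12\Delta_\Sigma f$ is the mean curvature vector.

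The conjecture was recently proved by Topping \cite{Topping2026} for embeddings and by Miura \cite{Miura2026} for immersions, in a stronger form that involves the mean width and allows a boundary.
The purpose of this note is to prove that stronger form by a direct and elementary argument.

All surfaces and immersions below are smooth, and $\Length(\partial\Sigma)$ refers to the induced metric.
The width function of a nonempty compact set $X\subset\R^n$ is
\[
	W_X(e)\coloneqq\max_{x,y\in X}\langle x-y,e\rangle\qquad(e\in\R^n).
\]

\begin{theorem}[{Miura \cite[Theorem~1.1]{Miura2026}}]\label{thm:main}
	Every immersion $f:\Sigma\to\R^3$ of a compact connected surface, with or without boundary, satisfies
	\[
		\int_\Sigma|\mathbf H_f|\,d\mu_f+\frac\pi2\Length(\partial\Sigma)
		\geq\frac12\int_{\Sph}W_{f(\Sigma)}(e)\,d\HH^2(e)>\pi\diam(f(\Sigma)).
	\]
\end{theorem}

It turns out to be easier to treat all codimensions at once.
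Let $\gamma_n(e)\coloneqq(2\pi)^{-n/2}\exp(-|e|^2/2)$ be the Gaussian density on $\R^n$, and put
\begin{equation}\label{eq:V1}
	V_1(X)\coloneqq\sqrt{2\pi}\int_{\R^n}\max_{x\in X}\langle x,e\rangle\,\gamma_n(e)\,de
	=\sqrt{\frac\pi2}\int_{\R^n}W_X\,\gamma_n\,de.
\end{equation}
This multiple of the mean width is the first intrinsic volume of the convex hull of $X$, in Sudakov's Gaussian form \cite{Sudakov1979}.
By Fubini's theorem, it does not change when $\R^n$ is included in a larger Euclidean space.
For $n=3$, polar coordinates give $V_1(X)=\frac1{2\pi}\int_{\Sph}W_X\,d\HH^2$.
Hence Theorem~\ref{thm:main} is exactly the case $n=3$ of the next statement.

\begin{theorem}\label{thm:general}
	For $n\geq3$, every immersion $f:\Sigma\to\R^n$ of a compact connected surface, with or without boundary, satisfies
	\begin{equation}\label{eq:general}
		\diam(f(\Sigma))<V_1(f(\Sigma))
		\leq\frac1\pi\int_\Sigma|\mathbf H_f|\,d\mu_f+\frac12\Length(\partial\Sigma).
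	\end{equation}
\end{theorem}

The second inequality is an identity for closed convex surfaces in $\R^3$ \cite{Minkowski1903} and for convex planar domains.
Letting these collapse to a segment shows that neither coefficient can be lowered, even in the diameter bound.

Before 2026, the conjecture had been verified for special classes, such as axisymmetric spheres \cite{Helmers2015,Miura2021}.
Estimates with non-sharp constants were available in all codimensions, both for closed surfaces \cite{Topping2008} and for surfaces with boundary \cite{MenneScharrer2026,Miura2022}.
Topping \cite{Topping2026} treats closed embedded surfaces in $\R^3$ by applying a Crofton formula to the mean-convex hull, whose $C^{1,1}$ regularity is a theorem of Spadaro \cite{Spadaro2020}.
Miura \cite{Miura2026} deduces Theorem~\ref{thm:main} from Topping's theorem: he thickens the surface to an immersed solid, puts the boundary of this solid in general position, and smooths its crossings from outside.

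The earlier work closest to ours is that of Li and Li \cite{LiLi2026} on the Minkowski inequality for closed embedded surfaces in $\R^3$.
They build a function on $\Sph$ from the number of components of the height superlevel sets of the enclosed domain.
For generic connected surfaces, they bound $\Delta_{\Sph}+2$ of this function by the push-forward of the positive mean curvature under the Gauss map.
Our function $U$ below and Theorem~\ref{thm:laplacian} are analogues of their function and their inequality, with components counted on the surface instead of in an enclosed domain.

As far as we know, Theorem~\ref{thm:general} is new for $n\geq4$.
It has the following consequence, which was conjectured by Miura \cite[(1.2)]{Miura2022} and proved for $n=3$ in \cite{Topping2026,Miura2026}.

\begin{corollary}
	If $f:\Sigma\to\R^n$ is a minimal immersion of a compact connected surface with boundary, then $\Length(\partial\Sigma)>2\diam(f(\Sigma))$.
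\end{corollary}

\begin{proof}
	Put $\mathbf H_f=0$ in \eqref{eq:general}.
\end{proof}

Here is the idea of the proof.
Integrating over $t$ the number of components of $\{\langle f,e\rangle>t\}\subset\Sigma$ produces a one-homogeneous function $U(e)\geq\max_\Sigma\langle f,e\rangle$.
By homogeneity, $U$ and $\Delta U$ have the same Gaussian integral, so it suffices to bound $\Delta U$ from above.
Near almost every $e$, the function $U$ is a signed sum of critical values, and differentiating it twice produces the two terms on the right of \eqref{eq:general}.
The only difficulty is to exclude a positive contribution to $\Delta U$ from the remaining null set of directions.

Our main new ingredient, Lemma~\ref{lem:folding}, does this without examining any degenerate critical point.
It rests on the observation that the second difference of the integrated component count can only increase when the perturbation $\phi$ is folded to $|\phi-c|$.
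Repeated folding makes the perturbation uniformly small, and then one only has to count local maxima.
The other tools are textbook ones, chiefly Sard's theorem, the area formula, and the cell attachment theorem of Morse theory.

Section~\ref{sec:laplacian} bounds $\Delta U$ for embedded surfaces in $\R^n$ under a mild nondegeneracy condition.
Section~\ref{sec:lifting} removes both restrictions by adding coordinates, and completes the proof.

\section{A Laplacian estimate for component counts}\label{sec:laplacian}

Fix a compact connected surface $\Sigma$.
Let $T_p$ be the tangent plane of $\Sigma$ if $p$ is an interior point, and the tangent line of $\partial\Sigma$ if $p\in\partial\Sigma$.
We call $p$ a \emph{critical point} of $g\in C^\infty(\Sigma)$ if $dg_p$ vanishes on $T_p$.

Write $b(O)\in\{0,1,\ldots,\infty\}$ for the number of components of an open subset $O$ of $\Sigma$.
For a continuous function $g$ on $\Sigma$ and any $t_0<\min g$, define\footnote{The integrand is measurable. Given a dense sequence $(x_j)$ in $\Sigma$, it counts the $j$ for which $x_j$ is the first term lying in some component of $\{g>t\}$, and for each $j$ this condition defines an interval of values of $t$.}
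\[
	P(g)\coloneqq t_0+\int_{t_0}^\infty b(\{g>t\})\,dt\in(-\infty,\infty].
\]
Because $\Sigma$ is connected, the choice of $t_0$ is immaterial.
Directly from the definition,
\begin{equation}\label{eq:basic}
	P(g)\geq\max g,\qquad P(rg+c)=rP(g)+c\quad(r>0,\ c\in\R).
\end{equation}
The difference $P(g)-\max g$ is known as the total persistence of $g$ in degree zero; cf.\ \cite{CEHM2010}.
Persistence of height functions was used to estimate curvature integrals by Cohen-Steiner and Edelsbrunner \cite{CE2007}.

Now let $\Sigma\subset\R^n$ be embedded, with mean curvature vector $\mathbf H$ and outward unit conormal $\eta$ along $\partial\Sigma$.
Set
\[
	h_e(p)\coloneqq\langle p,e\rangle,\qquad U(e)\coloneqq P(h_e),\qquad
	N\coloneqq\{(p,e)\in\Sigma\times\R^n:e\perp T_p\}.
\]
Thus $(p,e)\in N$ exactly when $p$ is critical for $h_e$.
We regard $N$ as the disjoint union of the normal bundles of $\operatorname{int}\Sigma$ and of $\partial\Sigma$.
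It is an $n$-manifold, and it carries the measure $\lambda$ given by Lebesgue measure on the fibers and by area or length on the base.

For $(p,e)\in N$, let $A=A_{p,e}:T_p\to T_p$ be the Hessian at $p$ of the restriction of $-h_e$ to $\operatorname{int}\Sigma$ or $\partial\Sigma$.
With $t_+\coloneqq\max\{t,0\}$, define
\begin{equation}\label{eq:weight}
	w(p,e)\coloneqq
	\begin{cases}
		(\tr A)_+=2\langle-\mathbf H(p),e\rangle_+&\text{if }p\in\operatorname{int}\Sigma,\\
		1&\text{if }p\in\partial\Sigma,\ \langle e,\eta\rangle>0,\\
		0&\text{if }p\in\partial\Sigma,\ \langle e,\eta\rangle\leq0.
	\end{cases}
\end{equation}
This section is devoted to the following upper bound for $\Delta U$.

\begin{theorem}\label{thm:laplacian}
	Let $\Sigma\subset\R^n$ be a compact connected embedded surface such that $\det A\neq0$ almost everywhere on $N$.
	Then $U$ is locally integrable, and every nonnegative $\zeta\in C_c^\infty(\R^n)$ satisfies
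	\begin{equation}\label{eq:laplacian}
		\int_{\R^n}U\Delta\zeta\,de\leq\int_Nw(p,e)\zeta(e)\,d\lambda.
	\end{equation}
\end{theorem}

We begin with the key bound on second differences of $P$.

\begin{lemma}\label{lem:folding}
	Let $g,\phi\in C^\infty(\Sigma)$ and $s>0$, and assume that $g+s\phi$ and $g-s\phi$ have finitely many critical points.
	Let $m(c)$ be the number of points of $\{\phi=c\}$ that are critical for $g+t\phi$ for some $t\in[-s,s]$.
	Then
	\[
		P(g+s\phi)+P(g-s\phi)\leq2P(g)+2s\int_\R m(c)\,dc.
	\]
\end{lemma}

\begin{proof}
	\emph{Step 1: Folding.}
	For open sets $O,O'\subset\Sigma$, exactness of the Mayer--Vietoris sequence $H_0(O\cap O')\to H_0(O)\oplus H_0(O')\to H_0(O\cup O')$ gives
	\[
		b(O)+b(O')\leq b(O\cup O')+b(O\cap O').
	\]
	For continuous $\psi$, put $D(\psi)\coloneqq P(g+s\psi)+P(g-s\psi)$.
	The two sets $\{g\pm s\psi>t\}$ have union $\{g+s|\psi|>t\}$ and intersection $\{g-s|\psi|>t\}$.
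	Integration in $t$ and \eqref{eq:basic} therefore show that
	\begin{equation}\label{eq:fold}
		D(\psi)\leq D(|\psi|),\qquad D(\pm\psi+c)=D(\psi)\quad(c\in\R).
	\end{equation}
	Given $a\in\R$ and $\delta>0$, consider the sawtooth function
	\[
		\psi_\delta\coloneqq\dist(\phi,a+2\delta\Z):\Sigma\to[0,\delta].
	\]
	Since $\psi_\delta=\delta-|\psi_{2\delta}-\delta|$, \eqref{eq:fold} gives $D(\psi_{2\delta})\leq D(\psi_\delta)$.
	For large $k$ we have $\psi_{2^k\delta}=|\phi-a|$, and so
	\begin{equation}\label{eq:sawtooth}
		D(\phi)\leq D(|\phi-a|)\leq D(\psi_\delta).
	\end{equation}

	\emph{Step 2: Small perturbations.}
	We need an elementary case of the stability of persistence \cite{CEH2007}: if $g_0,g_1$ are continuous, $g_0\leq g_1\leq g_0+\varepsilon$, and $g_1$ has at most $M$ local maximum points, then
	\begin{equation}\label{eq:stability}
		P(g_1)\leq P(g_0)+M\varepsilon.
	\end{equation}
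	Indeed, each component of $\{g_1>t\}$ contains a local maximum point of $g_1$, because it is open and $g_1=t$ on its frontier in $\Sigma$.
	If the component contains no component of $\{g_0>t\}$, then $g_0\leq t$ on it, so this maximum has value in $(t,t+\varepsilon]$.
	Hence $b(\{g_1>t\})$ is at most $b(\{g_0>t\})$ plus the number of local maximum points of $g_1$ with value in $(t,t+\varepsilon]$.
	Integrating in $t$ proves \eqref{eq:stability}.

	\emph{Step 3: Counting local maxima.}
	Let $m_0$ be the total number of critical points of $g+s\phi$ and $g-s\phi$.
	Let $p$ be a local maximum point of $g+s\psi_\delta$ or of $g-s\psi_\delta$.
	If $\phi(p)\notin a+\delta\Z$, then $\psi_\delta=\pm\phi+\mathrm{const}$ near $p$, so $p$ is one of these $m_0$ points.
	In any case,
	\[
		g(q)-g(p)\leq s|\psi_\delta(q)-\psi_\delta(p)|\leq s|\phi(q)-\phi(p)|
	\]
	for $q$ near $p$, whence $|dg_p(\tau)|\leq s|d\phi_p(\tau)|$ for all $\tau\in T_p$.
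	This forces $dg_p+t\,d\phi_p=0$ on $T_p$ for some $t\in[-s,s]$.
	Thus the number of such points $p$ is at most $m_0+\sum_{j\in\Z}m(a+j\delta)$.

	Apply \eqref{eq:stability} with $\varepsilon=s\delta$ to the pairs $(g,g+s\psi_\delta)$ and $(g-s\delta,g-s\psi_\delta)$.
	Together with \eqref{eq:sawtooth} and $P(g-s\delta)\leq P(g)$, this yields
	\[
		D(\phi)\leq2P(g)+2s\delta\Bigl(m_0+\sum_{j\in\Z}m(a+j\delta)\Bigr).
	\]
	Averaging over $a\in[0,\delta)$ gives $D(\phi)\leq2P(g)+2s\delta m_0+2s\int_\R m\,dc$.
	Now let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laplacian}]
	As in the work of Chern and Lashof \cite{ChernLashof1957}, we use the map
	\[
		\Pi:N\to\R^n,\qquad\Pi(p,e)\coloneqq e.
	\]
	In the splitting $T_p\oplus T_p^\perp$ of the tangent space of $N$ given by the normal connection, $d\Pi=A\oplus\mathrm{id}$.
	So for Borel functions $u\geq0$ on $N$, the area formula reads
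	\begin{equation}\label{eq:area}
		\int_Nu\,|\det A|\,d\lambda=\int_{\R^n}\sum_{p\text{ critical for }h_e}u(p,e)\,de.
	\end{equation}

	\emph{Step 1: Generic directions.}
	Let $G$ be the set of all $e\in\R^n$ such that
	\begin{enumerate}
		\item[(a)] $\det A_{p,e}\neq0$ at each critical point $p$ of $h_e$;
		\item[(b)] $\langle e,\eta\rangle\neq0$ at each critical point of $h_e$ on $\partial\Sigma$;
		\item[(c)] distinct critical points of $h_e$ have distinct values.
	\end{enumerate}
	Condition (a) holds almost everywhere by Sard's theorem for $\Pi$, and (b) fails only on the image of an $(n-1)$-manifold.
	By compactness and the implicit function theorem, (a) and (b) together define an open set, and locally on this set the critical points of $h_e$ are given by finitely many smooth maps $p_i(e)$.

	Put $c_i(e)\coloneqq\langle p_i(e),e\rangle$ and $A_i\coloneqq A_{p_i(e),e}$.
	Differentiating the critical point equation in a direction $v\in\R^n$ shows that $A_i\,dp_i(v)$ is the orthogonal projection of $v$ to $T_{p_i}$.
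	Since also $dp_i(v)\perp e$, we obtain
	\begin{equation}\label{eq:values}
		\nabla c_i=p_i,\qquad\Delta c_i=\tr(A_i^{-1}).
	\end{equation}
	For $i\neq j$ we have $\nabla(c_i-c_j)=p_i-p_j\neq0$, so $\{c_i=c_j\}$ is a null set.
	Hence $G$ is open and has full measure.

	\emph{Step 2: The Laplacian on $G$.}
	For $e\in G$, Morse theory describes the homotopy type of $\{h_e>t\}$ as $t$ decreases; see \cite[\S3]{Milnor1963} and, for the boundary, \cite{Braess1974,Laudenbach2011}.
	Nothing changes between critical values, or at a boundary critical point with $\langle e,\eta\rangle<0$.
	At every other critical point $p_i$ one cell is attached, whose dimension is the number of negative eigenvalues of $A_i$.

	Let $\sigma_i$ be the resulting change in the number of components.
	It equals $1$ for a $0$-cell, $0$ or $-1$ for a $1$-cell, and $0$ otherwise.
	In particular,
	\begin{equation}\label{eq:signs}
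		\sigma_i\in\{0,\sgn\det A_i\},\qquad
		\sigma_i=0\ \text{ if }p_i\in\partial\Sigma\text{ and }\langle e,\eta\rangle<0.
	\end{equation}
	The $\sigma_i$ are locally constant on $G$, because a superlevel set at a noncritical value only moves by an isotopy when $e$ is perturbed.
	For noncritical $t$ we have $b(\{h_e>t\})=\sum_{c_i>t}\sigma_i$, and $\sum_i\sigma_i=b(\Sigma)=1$.
	Therefore
	\[
		U=\sum_i\sigma_ic_i\quad\text{on }G.
	\]
	Thus $U$ is smooth on $G$.
	It is also locally integrable on $\R^n$, by \eqref{eq:area} with $u=|\langle p,e\rangle|\mathbf 1_{\{|e|\leq r\}}$.

	An invertible $2\times2$ matrix satisfies $\tr(A^{-1})=\tr A/\det A$, and an invertible $1\times1$ matrix satisfies $\tr(A^{-1})=1/\det A$.
	So \eqref{eq:weight}, \eqref{eq:values}, and \eqref{eq:signs} give
	\begin{equation}\label{eq:pointwise}
		\Delta U(e)=\sum_i\sigma_i\tr(A_i^{-1})\leq\sum_i\frac{w(p_i,e)}{|\det A_i|}\qquad(e\in G).
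	\end{equation}

	\emph{Step 3: The Laplacian off $G$.}
	Fix a unit vector $v$ and $s>0$, and define a map between $(n+1)$-manifolds by
	\[
		\Phi:N\times[-s,s]\to\R^n\times\R,\qquad\Phi(p,\xi,t)\coloneqq(\xi-tv,h_v(p)).
	\]
	Its Jacobian $J_v(p,\xi)\geq0$ does not depend on $t$ or $s$, and is bounded where $\xi$ is bounded.
	For almost every $e$, the three vectors $e$ and $e\pm sv$ lie in $G$.
	Lemma~\ref{lem:folding} then applies to $g=h_e$ and $\phi=h_v$, with $m(c)\leq\#\Phi^{-1}(e,c)$, and gives
	\[
		U(e+sv)+U(e-sv)-2U(e)\leq2s\int_\R\#\Phi^{-1}(e,c)\,dc.
	\]
	Multiply by $\zeta(e)/s^2$ and integrate.
	Translating on the left and using the area formula for $\Phi$ on the right, we find
	\[
		\int_{\R^n}U(e)\,\frac{\zeta(e+sv)+\zeta(e-sv)-2\zeta(e)}{s^2}\,de
		\leq\frac2s\int_NJ_v\int_{-s}^s\zeta(\xi-tv)\,dt\,d\lambda.
	\]
	As $s\downarrow0$, this becomes $\int U\,\partial_v^2\zeta\,de\leq4\int_NJ_v\,(\zeta\circ\Pi)\,d\lambda$.
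	Summing over $v$ in an orthonormal basis, we get $\Delta U\leq\rho$ in the sense of distributions, where the Radon measure $\rho$ is the push-forward of $4\sum_vJ_v\,\lambda$ under $\Pi$.

	By \eqref{eq:area}, the integral of $|\det A|$ over $\Pi^{-1}(\R^n\setminus G)$ vanishes.
	Since $\det A\neq0$ almost everywhere, this preimage is $\lambda$-null, and so $\rho(\R^n\setminus G)=0$.
	The distribution $\rho-\Delta U$ is nonnegative, hence a Radon measure.
	It follows that $\Delta U$ is a signed Radon measure whose restriction to $\R^n\setminus G$ is nonpositive.
	Consequently,
	\[
		\int_{\R^n}U\Delta\zeta\,de\leq\int_G\zeta\,\Delta U\,de\leq\int_Nw(p,e)\zeta(e)\,d\lambda,
	\]
	where the last step uses \eqref{eq:pointwise} and \eqref{eq:area}.
\end{proof}

\section{The lifting trick}\label{sec:lifting}

Since the codimension is unrestricted, one explicit perturbation makes any immersion both injective and nondegenerate.

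\begin{proposition}\label{prop:lift}
	For every immersion $f:\Sigma\to\R^n$ of a compact connected surface, the map $(f,0):\Sigma\to\R^{n+6}$ is a $C^2$ limit of embeddings whose images satisfy the hypothesis of Theorem~\ref{thm:laplacian}.
\end{proposition}

\begin{proof}
	Whitney's embedding theorem and inverse stereographic projection provide an embedding $\iota$ of $\Sigma$ into the unit sphere of $\R^6$.
	For $\varepsilon>0$, the maps $f_\varepsilon\coloneqq(f,\varepsilon\iota)$ are embeddings, and they tend to $(f,0)$ in $C^2$ as $\varepsilon\downarrow0$.
	Given $p\in\Sigma$, the height function of $f_\varepsilon$ in the direction $(0,\iota(p))$ is
	\[
		q\longmapsto\varepsilon\langle\iota(q),\iota(p)\rangle=\varepsilon-\frac\varepsilon2|\iota(q)-\iota(p)|^2.
	\]
	It has a critical point at $p$, with negative definite Hessian on $T_p$.
	Thus the polynomial $e\mapsto\det A_{p,e}$ on $T_p^\perp$ is not identically zero, and its zero set is null.
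	Fubini's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
	As noted in the introduction, it suffices to prove \eqref{eq:general}.

	\emph{Step 1: The mean-width bound.}
	Both sides of the second inequality in \eqref{eq:general} are unchanged when $f$ is replaced by $(f,0)$, and are continuous under $C^2$ convergence of immersions.
	By Proposition~\ref{prop:lift}, after increasing $n$ we may assume that $f$ is the inclusion of a surface $\Sigma\subset\R^n$ to which Theorem~\ref{thm:laplacian} applies.

	The function $U$ is locally integrable and, by \eqref{eq:basic}, positively one-homogeneous.
	Also, $w$ grows at most linearly in $e$.
	Hence \eqref{eq:laplacian} extends to $\zeta=\gamma_n$ by a cutoff and dominated convergence.
	We have $\Delta\gamma_n=(|e|^2-n)\gamma_n$, while homogeneity and polar coordinates give $\int|e|^2U\gamma_n\,de=(n+1)\int U\gamma_n\,de$.
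	Using $U(e)\geq\max h_e$, we conclude that
	\begin{equation}\label{eq:chain}
		\frac{V_1(\Sigma)}{\sqrt{2\pi}}\leq\int_{\R^n}U\gamma_n\,de
		=\int_{\R^n}U\Delta\gamma_n\,de\leq\int_Nw(p,e)\gamma_n(e)\,d\lambda.
	\end{equation}
	On a linear subspace of codimension $k$, the function $\gamma_n$ is $(2\pi)^{-k/2}$ times the standard Gaussian density of that subspace.
	So \eqref{eq:weight} yields
	\[
		\int_{T_p^\perp}w(p,e)\gamma_n(e)\,de=
		\begin{cases}
			\dfrac1{2\pi}\cdot\dfrac{2|\mathbf H(p)|}{\sqrt{2\pi}}&\text{if }p\in\operatorname{int}\Sigma,\\[2.5ex]
			\dfrac1{\sqrt{2\pi}}\cdot\dfrac12&\text{if }p\in\partial\Sigma.
		\end{cases}
	\]
	Inserting this into \eqref{eq:chain} proves the second inequality in \eqref{eq:general}.

	\emph{Step 2: The diameter bound.}
	This part is classical; cf.\ \cite[Remark~1.6]{Topping2026}.
	Return to the original immersion $f$, and choose $x,y\in f(\Sigma)$ with $|x-y|=\diam(f(\Sigma))$.
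	Then $W_{f(\Sigma)}(e)\geq|\langle x-y,e\rangle|$ for all $e$.
	An immersed surface does not fit in a line, so this inequality is strict for some $e\perp x-y$, and hence on an open set.
	By \eqref{eq:V1},
	\[
		V_1(f(\Sigma))>\sqrt{\frac\pi2}\int_{\R^n}|\langle x-y,e\rangle|\,\gamma_n(e)\,de=|x-y|.\qedhere
	\]
\end{proof}

\begin{AI}
	This note, including its proofs, was written by the AI system Claude.
\end{AI}

\end{document}
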